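# Complementation of Hardy spaces of vector-valued Dirichlet series forces the analytic Radon–Nikodým property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Pérez proved that the Hardy spaces $\mathcal H_p(X)\subset\mathcal H_p^+(X)$ of $X$-valued Dirichlet series are equal exactly when $X$ has the analytic Radon–Nikodým property (ARNP). We prove that, for every $1\le p\le\infty$, they are equal as soon as the first is complemented in the second. In fact, the ARNP follows if the inclusion $\mathcal H_\infty(X)\to\mathcal H_1(X)$ has any bounded linear extension to $\mathcal H_\infty^+(X)$. We deduce that $\mathcal H_p(X)$ is complemented in its bidual if and only if $X$ is complemented in its bidual and has the ARNP.

## 1. Introduction

Let $X$ be a complex Banach space. The Bohr transform identifies Dirichlet series $D=\sum a_nn^{-s}$, $a_n\in X$, with formal power series in countably many variables. The space $\mathcal H_p(X)$ corresponds to the Hardy space $H_p(\mathbb T^\infty,X)$ of Bochner measurable functions. The space $\mathcal H_p^+(X)$ consists of the series whose translates $D_\varepsilon=\sum a_nn^{-\varepsilon}n^{-s}$ lie in $\mathcal H_p(X)$ and satisfy
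$$\|D\|_{\mathcal H_p^+}=\sup_{\varepsilon>0}\|D_\varepsilon\|_{\mathcal H_p}<\infty .$$
The space $X$ has the ARNP if every bounded holomorphic $f:\mathbb D\to X$ has radial limits almost everywhere.

### Known results

The main theorem of Defant and Pérez [DP, Theorem 5.4] states that $\mathcal H_p(X)=\mathcal H_p^+(X)$ if and only if $X$ has the ARNP. Carando, Defant, Marceca and Schoolmann [CDMS] extended the sufficiency of the ARNP to general Dirichlet series.

It is also stated in [DP, Theorem 7.3] that $\mathcal H_p(X^*)$ is a dual space only if $X^*$ has the ARNP. The argument there uses weak\* continuity of the coefficient functionals, which is not established for an abstract predual.

For complementation, the obstructions I know of require a copy of $c_0$. If $X\supset c_0$ and $p<\infty$, then $H_p(\mathbb T,X)$ contains a complemented copy of $c_0$ (Dowling [Do]), so it is not complemented in its bidual. Drewnowski and Emmanuele [DE] proved that if $X\supset c_0$, then $L_1(X)$ is uncomplemented in the space of $X$-valued measures of bounded variation. They conjectured the same for every $X$ without the Radon–Nikodým property. Freniche and Rodríguez-Piazza disproved this conjecture: a projection exists for every Banach lattice not containing $c_0$ (see [Em]).

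### New results

We show that the analogue of that conjecture for Dirichlet series is true.

**Theorem A.** *For a complex Banach space $X$, the following are equivalent.*

- **(a)** *$X$ has the ARNP.*
- **(b)** *For some (equivalently, every) $p\in[1,\infty]$, $\mathcal H_p(X)$ is complemented in $\mathcal H_p^+(X)$.*
- **(c)** *For some $p\in[1,\infty]$, there is a bounded linear operator $\mathcal H_p^+(X)\to\mathcal H_p(X)$ fixing every Dirichlet polynomial.*
- **(d)** *The inclusion $\mathcal H_\infty(X)\to\mathcal H_1(X)$ extends to a bounded linear operator $\mathcal H_\infty^+(X)\to\mathcal H_1(X)$.*

The theorem of [DP] is the case where the operator preserves all coefficients. Here we assume no preservation of coefficients, translation invariance or weak\* continuity. Theorem A applies, for example, to $L_1/H_1$, which fails the ARNP and contains no copy of $c_0$.

Recall that a Banach space is complemented in its bidual if and only if it is isomorphic to a complemented subspace of some dual space.

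**Theorem B.** *Let $1\le p\le\infty$. Then $\mathcal H_p(X)$ is complemented in its bidual if and only if $X$ is complemented in its bidual and has the ARNP. Moreover:*

1. *$\mathcal H_p(X^*)$ is isomorphic to a dual space if and only if $X^*$ has the ARNP.*
2. *If $X$ is complemented in its bidual, then $\mathcal H_p(X)$ and $\mathcal H_p^+(X)$ are either equal or non-isomorphic as Banach spaces.*

The proof of (d)⇒(a) uses the extension operator twice. If $X$ fails the ARNP, the operator first produces a bounded holomorphic martingale whose independent copies do not cancel each other (Section 3). We then show that such a martingale rules out the operator (Sections 4 and 5). The second step uses infinitely many variables, and we do not claim the corresponding theorem for the disc.

## 2. Preliminaries

We work with power series and relabel the variables freely. Tori carry their Haar probability measures, and $m$ denotes that of $\mathbb T$. We use three facts from [DP].

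- **(F1)** $\mathcal H_p(X)\subset\mathcal H_p^+(X)$ isometrically, with equality if $X$ has the ARNP (Theorems 2.1 and 5.4).
- **(F2)** A power series lies in $\mathcal H_\infty^+(X)$ with norm at most $C$ if and only if setting all but finitely many variables to zero always gives a holomorphic function bounded by $C$ on the polydisc (Theorem 6.2 and Corollary 6.5).
- **(F3)** $\mathcal H_p^+(X^*)$ is a dual space (Proposition 7.2).

For an $X^*$-valued trigonometric polynomial $\Psi=\sum\Psi_\beta\omega^\beta$ and a series $H=\sum_{\beta\ge0}H_\beta\omega^\beta$, put
$$[\Psi,H]=\sum_{\beta\ge0}\langle\Psi_{-\beta},H_\beta\rangle .$$
This equals $\int\langle\Psi,H\rangle$ when $H\in\mathcal H_1(X)$. Passing to the limit along translates gives
$$|[\Psi,H]|\le\|\Psi\|_\infty\|H\|_{\mathcal H_1^+}.\tag{1}$$

A *holomorphic martingale* is a sequence of $X$-valued functions $F_k(u_1,\dots,u_k)$, $k\ge1$, each holomorphic near the closed polydisc, with $F_k(u_1,\dots,u_{k-1},0)=F_{k-1}$ for $k\ge2$. Thus $F_k-F_{k-1}$ is divisible by $u_k$.

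We call it *thick* if $\|F_k\|_\infty\le1$ for all $k$ and there is $\gamma>0$ with the following property. For all $n,b\ge1$ there is $c>b$ such that
$$\mathbb E\Big\|\sum_{i=1}^n(F_c-F_b)(u^i)\Big\|>\gamma n,\tag{2}$$
where the $u^i=(u_{i,k})_k$ are independent uniform points of $\mathbb T^\infty$.

**Lemma 1.** *Let $(F_k)$ be thick and put $M=2/\gamma$. For all $n,b\ge1$ there are $c>b$ and an $X^*$-valued trigonometric polynomial $\psi$ in $(u_{i,k})_{i\le n,\,k\le c}$ such that:*

- *$\|\psi\|_\infty\le M$;*
- *every monomial of $\psi$ involves some $u_{i,k}$ with $k>b$;*
- *$\mathbb E\langle\psi,F_c(u^i)\rangle=1$ for every $i\le n$.*

*Proof.* Let $\Delta$ be the sum in (2). The $X^*$-valued trigonometric polynomials bounded by $1$ norm $L_1(X)$. So one of them, $\psi_0$, satisfies $\mathbb E\langle\psi_0,\Delta\rangle=\lambda n$ with $\lambda>\gamma$. By averaging, we may assume that $\psi_0$ is symmetric in $u^1,\dots,u^n$. Take
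$$\psi=\lambda^{-1}\big(\psi_0-\mathbb E[\psi_0\mid u_{i,k}:i\le n,\ k\le b]\big).$$
It pairs to $n$ with $\Delta$ and to $0$ with each $F_b(u^i)$. Symmetry gives the last assertion. ∎

## 3. An extension operator produces a thick martingale

Let $\mathsf H=H_\infty(\mathbb D,X)$, viewed as the series in $\mathcal H_\infty^+(X)$ that involve only the first variable. For $v\in\mathsf H$ and $\theta\in\mathbb T$, write
$$\|v\|_1=\sup_{r<1}\int\|v(r\zeta)\|\,dm(\zeta),\qquad v_\theta(\zeta)=v(\theta\zeta).$$

The next lemma adapts a classical device from the work of Havin and of Amar and Lederer on $L_1/H_1$: an analytic multiplier removes the singular parts of functionals.

**Lemma 2.** *Let $\phi_1,\phi_2,\ldots\in\mathsf H^*$. There is a nonzero scalar $h\in H_\infty(\mathbb D)$ such that $\lim_n\phi_j(hv_n)=0$ for every $j$, whenever $\sup_n\|v_n\|_\infty<\infty$ and $\|v_n\|_1\to0$.*

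*Proof.* Assume $\|\phi_j\|\le1$. Let $v^\#$ be the supremum, in the order complete lattice $L_\infty(\mathbb T)$, of the moduli of the boundary functions of $x^*\circ v$, $\|x^*\|\le1$. The map $v\mapsto v^\#$ is subadditive, and
$$\|v^\#\|_\infty=\|v\|_\infty,\qquad (hv)^\#=|h|v^\#,\qquad \int v^\#dm\le\|v\|_1 .$$
The last inequality follows from Fatou's lemma.

On real $L_\infty(\mathbb T)$, define
$$q_j(g)=\inf_{v\in\mathsf H}\big(\operatorname{ess\,sup}(g+v^\#)-\operatorname{Re}\phi_j(v)\big).$$
This functional is sublinear and lies between $\operatorname{ess\,inf}g$ and $\operatorname{ess\,sup}g$. By Hahn–Banach there is a linear functional $\mu_j\le q_j$, which is necessarily positive. Taking $g=-v^\#$, and multiplying $v$ by unimodular scalars, gives $|\phi_j(v)|\le\mu_j(v^\#)$.

By the Yosida–Hewitt decomposition [YH], $\mu_j=\mu_j'+\mu_j''$ with both parts positive, where $\mu_j'$ has an $L_1$ density and $\mu_j''$ is carried by sets of arbitrarily small measure. Choose $B_k$ with $m(B_k)<2^{-k}$ carrying $\mu_1'',\dots,\mu_k''$. Let $h$ be an outer function with
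$$\log|h|=-\sum_kk1_{B_k}\in L_1(\mathbb T).$$
Then $\mu_j''(|h|)\le e^{-k}$ for all $k\ge j$, so $\mu_j''(|h|)=0$. Hence $|\phi_j(hv_n)|\le\mu_j'(v_n^\#)$. This tends to zero, since $(v_n^\#)$ is uniformly bounded and tends to zero in measure. ∎

The pigeonhole argument over rotations in the next proof is in the spirit of Whitley's proof that $c_0$ is uncomplemented in $\ell_\infty$. The use of martingales to study the ARNP goes back to Edgar [Ed].

**Proposition 3.** *If $X$ satisfies (d) and fails the ARNP, then $X$ carries a thick holomorphic martingale.*

*Proof.* Let $P$ be the extension operator. Choose $f\in\mathsf H$ with $\|f\|_\infty\le1$ whose radial limits fail to exist on a set of positive measure.

**Step 1: one functional detects many rotations of $f$.** Choose $x_j^*\in B_{X^*}$, $j\ge1$, norming the separable space $X_0=\overline{\operatorname{span}}f(\mathbb D)$. Put $J=(x_j^*)_j:X\to\ell_\infty$. Consider the countably many functionals on $\mathsf H$ given by
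$$v\mapsto\lambda\,x_j^*\big((v-Pv)_\beta\big),\qquad\lambda\in\{\pm1,\pm i\},$$
where $(\cdot)_\beta$ denotes a power series coefficient. They vanish on $H_\infty(\mathbb T,X)$. Let $h$ be given by Lemma 2 for this family.

For no $\theta$ do they all vanish at $hf_\theta$. Otherwise $J(hf_\theta)=JP(hf_\theta)$ would belong to $H_1(\mathbb T,\ell_\infty)$ and so have radial limits almost everywhere. Since $J$ is isometric on $X_0$ and $h$ has nonzero radial limits almost everywhere, $f$ would have radial limits almost everywhere too.

Hence there are a functional $\phi$ in the family and $\delta>0$ such that
$$E=\{\theta:\operatorname{Re}\phi(hf_\theta)\ge\delta\}$$
has outer measure $a>0$. Choose a Borel set $A\supset E$ with $m(A)=a$. Then $E'=E\cup(\mathbb T\setminus A)$ meets every Borel set of positive measure. By Fubini's theorem and induction, the same holds for $(E')^n$ in $\mathbb T^n$.

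**Step 2: independent rotations do not cancel.** We claim that there is $\gamma>0$ such that
$$\sup_{r<1}\mathbb E\Big\|\sum_{i=1}^n\big(f(r\theta_i)-f(\rho r\theta_i)\big)\Big\|\ge2\gamma n\qquad(n\ge1,\ 0<\rho<1),\tag{3}$$
where the $\theta_i$ are independent and uniform on $\mathbb T$.

Suppose that the left side is at most $\varepsilon n$ for some $n,\rho$. Put
$$g=f-f(\rho\,\cdot),\qquad g_A(\zeta)=\int_Ag(\theta\zeta)\,dm(\theta),\qquad v=\frac1n\sum_i1_A(\theta_i)g_{\theta_i}-g_A .$$
For fixed $\zeta\in\mathbb D$, the vectors $g(\theta_i\zeta)$ are independent and have mean zero. Let $\epsilon_i$ be independent random signs. Symmetrization and the contraction principle give
$$\mathbb E\|v(\zeta)\|\le\frac2n\mathbb E\Big\|\sum_i\epsilon_i1_A(\theta_i)g(\theta_i\zeta)\Big\|\le\frac2n\mathbb E\Big\|\sum_i\epsilon_ig(\theta_i\zeta)\Big\|\le4\varepsilon .$$
Integrating over circles and using monotone convergence, we obtain $\mathbb E\|v\|_1\le4\varepsilon$.

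The event $\frac1n\sum1_A(\theta_i)\ge a/2$ has probability at least $a/2$. The event $\|v\|_1\le16\varepsilon/a$ has probability at least $1-a/4$. So both occur at some point of $(E')^n$.

The functions $f(\rho\theta_i\,\cdot)$ and $g_A$ are uniform limits of polynomials. (For $g_A$, approximate $1_A$ in $L_1$ by trigonometric polynomials.) Their products with $h$ therefore lie in $H_\infty(\mathbb T,X)$ and are annihilated by $\phi$. At the chosen point we thus have
$$\|v\|_\infty\le4,\qquad\|v\|_1\le16\varepsilon/a,\qquad\operatorname{Re}\phi(hv)\ge\delta a/2 .$$
By Lemma 2, this cannot happen for arbitrarily small $\varepsilon$. This proves (3).

**Step 3: the martingale.** Fix $0<r_1<r_2<\cdots$ tending to $1$. Put $\rho_j=r_{j-1}/r_j$ and
$$\tau_j=\frac{u_j+\rho_j}{1+\rho_ju_j},\qquad\omega_k=u_1\tau_2\cdots\tau_k,\qquad F_k=f(r_k\omega_k).$$
This is a holomorphic martingale bounded by $1$.

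On the torus, $\omega_c$ is uniformly distributed and independent of $(\tau_j)_{j\ge2}$. For $b<c$ we have $\omega_b=\omega_c\overline{\tau_{b+1}\cdots\tau_c}$. Since $\mathbb E\,\overline{\tau_j}^{\,\ell}=\rho_j^\ell$ for $\ell\ge0$, expanding $f$ in its Taylor series gives
$$\mathbb E[F_b\mid\omega_c]=f(r_b^2r_c^{-1}\omega_c).$$
By Jensen's inequality,
$$\mathbb E\Big\|\sum_i(F_c-F_b)(u^i)\Big\|\ge\mathbb E\Big\|\sum_i\big(f(r_c\theta_i)-f(r_b^2r_c^{-1}\theta_i)\big)\Big\| .$$
As $c\to\infty$, $f(r_b^2r_c^{-1}\theta)-f(r_b^2r_c\theta)\to0$ uniformly in $\theta$. The expectation in (3) increases with $r$, by subharmonicity. So the right side tends to the left side of (3) with $\rho=r_b^2$, and (2) follows. ∎

## 4. Two lemmas on a finite tree

Fix $K\ge1$. Let $L=\{0,1\}^K$ be the set of *leaves*, ordered lexicographically, and let $T$ be the set of binary words of length less than $K$. For a word $\sigma$, let $T_\sigma$ be its set of proper prefixes. Let $s\wedge t$ be the longest common prefix of $s,t\in L$, and put
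$$T_{s,t}=\begin{cases}T_{s\wedge t},&t<s,\\ T_s,&t\ge s.\end{cases}$$

**Lemma 4.** *There are trigonometric polynomials $g_s\ge0$, $s\in L$, on $\mathbb T^T$ such that $\sum_sg_s=1$, each $g_s$ depends only on the coordinates in $T_s$, and*
$$\Sigma:=\sum_{s,t\in L}\ \sum_{\operatorname{supp}\alpha\subset T_{s,t}}\widehat g_s(\alpha)\,\widehat g_t(-\alpha)>K/4 .$$

*Proof.* Given $\chi_0,\chi_1\ge0$ on $\mathbb T$ with sum $1$, set
$$g_s(y)=\prod_{j=0}^{K-1}\chi_{s_{j+1}}(y_{s_1\cdots s_j}).$$
Then $\sum_sg_s=1$, and
$$\Sigma=\sum_{s,t}\int g_t\,\mathbb E[g_s\mid y_\sigma:\sigma\in T_{s,t}].$$

First let $\chi_0,\chi_1$ be the indicators of complementary half circles. The pairs $t=s$ contribute $1$ in total, and the pairs $t>s$ contribute $0$. For each $0\le j<K$ there are $2^j4^{K-j-1}$ pairs $t<s$ with $s\wedge t$ of length $j$, and each contributes $2^{-K}2^{j-K}$. Hence $\Sigma=1+K/4$.

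Now replace $\chi_0,\chi_1$ by their Fejér means of sufficiently high order. By dominated convergence, $\Sigma>K/4$ still holds. ∎

Let $\Xi$ be the set of strictly increasing sequences of positive integers. The next interleaving argument is in the spirit of Todorčević's oscillation arguments for unbounded families.

**Lemma 5.** *Let $N_s:\Xi\times\mathbb N_0\to\mathbb N$, $s\in L$, and $c:\mathbb N\to\mathbb N$ be arbitrary functions. There are distinct positive integers $l_\sigma$ $(\sigma\in T)$, sequences $\xi_s\in\Xi$ and positive integers $b_t$ such that, for all $s,t\in L$:*

- **(i)** *$N_s(\xi_s,l)\le b_t$, where $l=\max\{l_\sigma:\sigma\in T_{s,t}\}$ and $\max\emptyset=0$;*
- **(ii)** *$\xi_s(l_\sigma)>c(b_t)$ for every $\sigma\in T_s\setminus T_{s,t}$.*

*Proof.* Call $A\subset\Xi$ *small* if a single sequence eventually dominates each member of $A$, and *large* otherwise. The set $\Xi$ is large. Countable unions of small sets are small, by diagonalization. Every large set $A$ has the following two properties.

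- **(L1)** Any function $A\to\mathbb N$ is bounded on some large subset of $A$.
- **(L2)** For all sufficiently large $l$, the set $\{\xi\in A:\xi(l)>C\}$ is large for every $C$.

The first is immediate. For the second it suffices, by monotonicity of the sequences, to find one such $l$. If there were none, we could choose $C_l$ so that each $\{\xi\in A:\xi(l)>C_l\}$ is small. The rest of $A$ is dominated by $(C_l)$, so $A$ would be small.

Start with $A_s=\Xi$ for every leaf $s$. We shrink these sets finitely many times, keeping them large, by visiting the empty word. A *visit to a word $\sigma$* is defined recursively as follows.

1. Put $l=\max\{l_\rho:\rho\in T_\sigma\}$. By (L1), shrink $A_s$ for all leaves $s$ extending $\sigma$ so that $N_s(\cdot,l)\le n_\sigma$ on $A_s$, for some integer $n_\sigma$.
2. If $\sigma$ is a leaf, let $b_\sigma$ be the maximum of all the $n_\rho$ chosen so far, and end the visit.
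3. Otherwise choose $l_\sigma$ larger than all earlier $l_\rho$, and large enough for (L2) to apply to every $A_s$ with $s$ extending $\sigma1$.
4. Visit $\sigma0$. This does not change the sets $A_s$ with $s$ extending $\sigma1$.
5. By (L2), shrink those sets so that their members satisfy $\xi(l_\sigma)>c(b_t)$ for all leaves $t$ extending $\sigma0$. Then visit $\sigma1$.

At the end, choose $\xi_s\in A_s$.

If $t\ge s$, then (i) follows from step 1 at $s$, and (ii) is vacuous. If $t<s$, put $\sigma=s\wedge t$, so that $t$ extends $\sigma0$ and $s$ extends $\sigma1$. Step 1 at $\sigma$ gives (i). Step 5 at $\sigma$ gives (ii), because $l_\rho\ge l_\sigma$ for $\rho\in T_s\setminus T_\sigma$. ∎

## 5. A thick martingale rules out the operator

**Proposition 6.** *If $X$ carries a thick holomorphic martingale, then no bounded linear operator $P:\mathcal H_\infty^+(X)\to\mathcal H_1(X)$ fixes all polynomials.*

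*Proof.* Suppose that $P$ exists, and put $SG=G-PG$. The operator $S:\mathcal H_\infty^+(X)\to\mathcal H_1^+(X)$ has norm at most $1+\|P\|$ and annihilates uniform limits of polynomials.

Let $(F_k)$ and $M$ be as in Lemma 1. Fix $K$, put $\varepsilon=4^{-K}$, and take $(g_s)$ from Lemma 4. Let $d$ bound the degree of every $g_s$ in each coordinate. We shall bound $K$ in terms of $M$ and $\|P\|$.

**Step 1: copies of the martingale.** Name the variables $z_l,z_l'$ $(l\ge1)$ and $w_{s,k}$ $(s\in L,\ k\ge1)$. Put $y_l=z_l/z_l'$. For $s\in L$ and $\xi\in\Xi$, define $u^{s,\xi}=(u^{s,\xi}_k)_k$ by
$$u^{s,\xi}_k=w_{s,k}\prod_{l:\ \xi(l)\le k}(z_lz_l')^d .$$
Thus $\xi(l)$ is the time at which $z_l$ and $z_l'$ first appear.

Let $\mathcal A_l$ be the finite set of integer multi-indices supported in $\{1,\dots,l\}$ with entries of modulus at most $d$, and let $\mathcal A_0=\{0\}$. For $\alpha\in\mathcal A_l$, let $\kappa(\xi,\alpha)$ be the maximum of $1$ and the numbers $\xi(j)$, $j\in\operatorname{supp}\alpha$. For $\theta\in\mathbb T$, set
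$$G(s,\xi,\alpha,\theta)=y^\alpha\sum_{k>\kappa(\xi,\alpha)}(F_k-F_{k-1})(\theta u^{s,\xi}).$$

The $k$th difference is divisible by $u_k^{s,\xi}$, so this series has no negative exponents. Its partial sums in $k$ telescope and are bounded by $2$ on the torus, hence on the polydisc. By (F2), it lies in $\mathcal H_\infty^+(X)$ with norm at most $2$. Removing finitely many terms of the sum does not change its image under $S$.

**Step 2: approximating the images under $P$.** Let $\mathbb E_b$ integrate out all the variables $w_{s,k}$ with $s\in L$ and $k>b$. For every $H\in\mathcal H_1(X)$ we have $\mathbb E_bH\to H$ in norm.

Outer measure is continuous along increasing unions of arbitrary sets. So for fixed $s$ and $\xi$ we can choose, by induction on $l\ge0$, integers $N_s(\xi,l)$ and sets
$$\mathbb T\supset\Theta_0(s,\xi)\supset\Theta_1(s,\xi)\supset\cdots,$$
each of outer measure greater than $1-\varepsilon$, such that
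$$\kappa(\xi,\alpha)\le b\quad\text{and}\quad\|(I-\mathbb E_b)PG(s,\xi,\alpha,\theta)\|_{\mathcal H_1}\le\varepsilon\tag{4}$$
whenever $\alpha\in\mathcal A_l$, $\theta\in\Theta_l(s,\xi)$ and $b\ge N_s(\xi,l)$.

For each $b$, Lemma 1, with the copies indexed by $L$, gives an integer $c(b)$ and a polynomial $\psi^{(b)}$. Apply Lemma 5 to the functions $N_s$ and $c$. Write
$$u^s=u^{s,\xi_s},\qquad c_t=c(b_t),\qquad\psi_t=\psi^{(b_t)},\qquad\Theta^s=\Theta_{\max_\sigma l_\sigma}(s,\xi_s).$$
Identify $\sigma\in T$ with $l_\sigma$, so that each $g_s$ becomes a trigonometric polynomial in the $y_l$.

**Step 3: averaging over rotations.** The dependence of $PG$ on $\theta$ need not be measurable, so we use finitely additive averages. By Hahn–Banach, there is a linear functional $\mathfrak m_s$ on the bounded real functions on $\mathbb T$ that is dominated by the upper integral and equals it at $1_{\Theta^s}$. It is positive, extends the Lebesgue integral, and satisfies $\mathfrak m_s(1_{\Theta^s})>1-\varepsilon$. We extend it to complex functions by linearity.

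Applying the $\mathfrak m_s$ successively, in a fixed order, gives a positive functional $\mathfrak M$ of norm one on the bounded functions of $\boldsymbol\theta=(\theta_s)\in\mathbb T^L$. It satisfies
$$\mathfrak M\Big(\prod_sa_s(\theta_s)\Big)=\prod_s\mathfrak m_s(a_s).\tag{5}$$

Let $\psi_t^{\boldsymbol\theta}=\psi_t\big((\theta_su^s)_{s\in L}\big)$. This is a trigonometric polynomial in $w,z,z'$, bounded by $M$. For $\alpha$ in the spectrum of $g_s$, define
$$A(s,t,\alpha)=\mathfrak M\big[y^{-\alpha}\psi_t^{\boldsymbol\theta},\,SG(s,\xi_s,\alpha,\theta_s)\big].$$

**Step 4: an upper bound.** Fix $\kappa_0$ larger than all the $\xi_s(l_\sigma)$. For $\eta\in\mathbb T^T$, put
$$H=\sum_sg_s(\eta y)\sum_{k>\kappa_0}(F_k-F_{k-1})(\theta_su^s),\qquad\Psi=\sum_tg_t(\eta y)\,\psi_t^{\boldsymbol\theta}.$$
Since $(g_s)$ is a nonnegative partition of unity, $\|\Psi\|_\infty\le M$, and the argument of Step 1 gives $\|H\|_{\mathcal H_\infty^+}\le2$. By (1), $|[\Psi,SH]|\le2M(1+\|P\|)$. Also
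$$SH=\sum_{s,\alpha}\widehat g_s(\alpha)\,\eta^\alpha\,SG(s,\xi_s,\alpha,\theta_s).$$
Integrating $[\Psi,SH]$ in $\eta$ and applying $\mathfrak M$ gives
$$\Big|\sum_{s,t,\alpha}\widehat g_s(\alpha)\,\widehat g_t(-\alpha)\,A(s,t,\alpha)\Big|\le2M(1+\|P\|).\tag{6}$$

**Step 5: the case $\operatorname{supp}\alpha\subset T_{s,t}$.** We show that
$$|A(s,t,\alpha)-1|\le M(1+2\|P\|)\,\varepsilon.\tag{7}$$
Write $G=G(s,\xi_s,\alpha,\theta_s)$ and $\kappa=\kappa(\xi_s,\alpha)$. By Lemma 5(i), (4) holds with $b=b_t$ for $\theta_s\in\Theta^s$. In particular, $\kappa\le b_t$.

The terms of $G$ with $k>c_t$ involve $w_{s,k}$, which does not occur in $\psi_t^{\boldsymbol\theta}$. For fixed $\boldsymbol\theta$, the variables $\theta_{s'}u^{s'}_k$ are independent and uniform. So Lemma 1 gives
$$[y^{-\alpha}\psi_t^{\boldsymbol\theta},G]=\mathbb E\big\langle\psi_t^{\boldsymbol\theta},(F_{c_t}-F_\kappa)(\theta_su^s)\big\rangle=1 .$$

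Every monomial of $y^{-\alpha}\psi_t^{\boldsymbol\theta}$ involves some $w_{s',k}$ with $k>b_t$, so this polynomial pairs to zero with $\mathbb E_{b_t}PG$. Consequently $|[y^{-\alpha}\psi_t^{\boldsymbol\theta},PG]|$ is at most $M\varepsilon$ when $\theta_s\in\Theta^s$. It is always at most $2M\|P\|$. Applying $\mathfrak M$ proves (7).

**Step 6: the case $\operatorname{supp}\alpha\not\subset T_{s,t}$.** Here analyticity forces
$$A(s,t,\alpha)=0.\tag{8}$$
Since $\operatorname{supp}\alpha\subset T_s$, Lemma 5(ii) provides $l$ with $\alpha_l\ne0$ and $\xi_s(l)>c_t$.

Consider a monomial $x^*u^\beta$ of $\psi_t$, where $u^\beta=\prod_{s'\in L,\,k\le c_t}(u_k^{s'})^{\beta_{s',k}}$. Its contribution to $A(s,t,\alpha)$ is
$$\mathfrak M\Big(\prod_{s'}\theta_{s'}^{\sum_k\beta_{s',k}}\cdot\big[x^*y^{-\alpha}u^\beta,\,SG(s,\xi_s,\alpha,\theta_s)\big]\Big).$$
Suppose that this is nonzero. Since $SG$ is a power series, all exponents of $y^{-\alpha}u^\beta$ in the variables $w,z,z'$ are at most $0$. In particular, $\beta_{s',k}\le0$ for all $s',k$.

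The bracket depends on $\boldsymbol\theta$ only through $\theta_s$. So (5) forces $\sum_k\beta_{s',k}=0$ for each $s'\ne s$, and hence $\beta_{s',k}=0$ for $s'\ne s$.

Thus $u^\beta$ involves only the $u_k^s$ with $k\le c_t<\xi_s(l)$, and these contain neither $z_l$ nor $z_l'$. The exponents of $z_l$ and $z_l'$ in $y^{-\alpha}u^\beta$ are therefore $-\alpha_l$ and $\alpha_l$. One of them is positive, a contradiction. This proves (8).

**Conclusion.** For each of the $4^K$ pairs $(s,t)$,
$$\sum_\alpha|\widehat g_s(\alpha)\,\widehat g_t(-\alpha)|\le\|g_s\|_2\|g_t\|_2\le1.$$
Since $\varepsilon=4^{-K}$, (6)–(8) and Lemma 4 yield
$$K/4<\Sigma\le2M(1+\|P\|)+M(1+2\|P\|).$$
The right side does not depend on $K$, so this fails for large $K$. ∎

## 6. Proofs of the theorems

### Proof of Theorem A

By (F1), (a) implies (d), and it implies (b) for every $p$. Clearly (b) implies (c). Propositions 3 and 6 together give (d)⇒(a).

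If (c) holds with $p<\infty$, the operator fixes all of $\mathcal H_p(X)$, because polynomials are dense there. Its restriction to $\mathcal H_\infty^+(X)$ then satisfies (d).

It remains to deduce (a) from (c) with $p=\infty$. In $c_0$, the martingale $F_k=\sum_{j\le k}u_je_j$ is thick, because
$$\max_{b<j\le c}\Big|\sum_{i\le n}u_{i,j}\Big|\to n\quad\text{almost surely as }c\to\infty.$$
So by Proposition 6, $X$ contains no copy of $c_0$. By the theorem of Hoffmann-Jørgensen and Kwapień [Kw], neither does $L_1(\mathbb T,X)$. By Pełczyński's theorem [DU, Theorem VI.2.15], every bounded operator from $C(\mathbb T)$ into a space containing no copy of $c_0$ is weakly compact.

Restrict the operator in (c) to $\mathsf H$ and integrate out all variables but the first. This gives a bounded operator $Q:\mathsf H\to H_\infty(\mathbb T,X)$ fixing polynomials.

Let $f\in\mathsf H$ with $\|f\|_\infty\le1$. Its de la Vallée Poussin mean $V_nf$ is a polynomial of norm at most $3$ that agrees with $f$ through order $n$. For a scalar Laurent polynomial $g$ with exponents in $[-n,n]$, put
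$$Rg=gV_nf+Q\big(g(f-V_nf)\big)\in L_\infty(\mathbb T,X).$$
Since $Q$ fixes polynomials, $Rg$ does not depend on $n$. So $R$ is linear, and $\|Rg\|_\infty\le C\|g\|_{C(\mathbb T)}$ with $C=3+4\|Q\|$.

Choose representatives $R_k$ of the functions $R(\zeta^{-k})$, $k\in\mathbb Z$. Considering first rational coefficients, we find a single null set outside which
$$\Big\|\sum_kc_kR_k(\zeta)\Big\|\le C\sup_{\eta\in\mathbb T}\Big|\sum_kc_k\eta^{-k}\Big|$$
for all finitely supported $(c_k)$. Replacing $c_k$ by $c_k\zeta^k$ leaves the right side unchanged. Hence the assignment
$$\eta^{-k}\mapsto\varphi_k,\qquad\varphi_k(\zeta)=\zeta^kR_k(\zeta),$$
extends to a bounded operator $C(\mathbb T)\to L_1(\mathbb T,X)$. This operator is weakly compact, so $(\varphi_k)_{k\ge1}$ has a weak cluster point $\varphi\in L_1(\mathbb T,X)$.

For $k\ge1$ we have $\varphi_k\in V_kf+\zeta^kH_\infty(\mathbb T,X)$. Therefore the Fourier series of $\varphi$ is the Taylor series of $f$. Thus $f$ is the Poisson integral of a Bochner integrable function, and it has radial limits almost everywhere. This proves (a). ∎

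### Proof of Theorem B

Let $Y=\mathcal H_p(X)$, and suppose that $\pi:Y^{**}\to Y$ is a bounded projection. The constants form a complemented copy of $X$ in $Y$, so $X$ is complemented in its bidual.

As in the setting of vector measures [Em], we pass from the bidual to the larger function space. For a free ultrafilter $\mathcal U$ on $\mathbb N$, define
$$PD=\pi\Big(w^*\text{-}\lim_{n\to\mathcal U}D_{1/n}\Big),\qquad D\in\mathcal H_p^+(X),$$
with the limit taken in $Y^{**}$. This operator is linear and bounded. It fixes polynomials, since their translates converge in norm. By Theorem A, $X$ has the ARNP.

Conversely, a projection $X^{**}\to X$, applied coefficientwise, gives a bounded projection $\mathcal H_p^+(X^{**})\to\mathcal H_p^+(X)$. By (F3), $\mathcal H_p^+(X)$ is then complemented in its bidual. If $X$ also has the ARNP, this space equals $\mathcal H_p(X)$ by (F1).

Assertion 1 follows from the equivalence just proved, together with (F1) and (F3). For assertion 2, an isomorphism with $\mathcal H_p^+(X)$ would make $\mathcal H_p(X)$ complemented in its bidual. Then $X$ has the ARNP, and the two spaces are equal. ∎
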